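\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Sing}{\mathscr{S}}
\newcommand{\FS}{\mathscr{FS}}
\newcommand{\SC}{\mathscr{SC}}
\newcommand{\Ros}{\mathscr{R}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\Jop}{\mathscr{J}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dom}{dom}

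\begin{document}
\raggedbottom

\title[Quotients by weakly compact or strictly singular operators]{Unital Banach Algebras Which Are Not Quotients by the Weakly Compact or Strictly Singular Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Write $\W(X)$ and $\Sing(X)$ for the ideals of weakly compact and of strictly singular operators on a Banach space $X$. We give a simple unital Banach algebra of density character $\cc=2^{\aleph_0}$ which is not isomorphic to the weak Calkin algebra $\B(X)/\W(X)$ of any Banach space. We also show that, for large $\kappa$, the simple quotient of $\B(\ell_1(\kappa))$ is never the quotient of $\B(X)$ by an ideal of finitely strictly singular operators. The same holds for strictly singular and for strictly cosingular operators if there is a Ramsey cardinal, and also in a forcing extension which requires no large cardinals. Hence ZFC, if consistent, does not prove that every unital Banach algebra has the form $\B(X)/\Sing(X)$.
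\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and organisation}\label{sec:introduction}

Let $\B(X)$ be the algebra of bounded operators on a Banach space $X$. Each closed operator ideal $\Jop$ gives rise to a quotient algebra
\begin{equation*}
    \Q_\Jop(X)=\B(X)/\Jop(X).
\end{equation*}
The compact operators $\K$ and the approximable operators $\A$ yield the two versions of the Calkin algebra. Two larger ideals are of comparable importance. The weakly compact operators $\W$ yield the \emph{weak Calkin algebra}, which acts faithfully on $X^{**}/X$. The strictly singular operators $\Sing$ yield the quotient that is controlled by constructions of Gowers--Maurey type.

Each ideal has its own realisation problem: is every unital Banach algebra isomorphic to $\Q_\Jop(X)$ for some Banach space $X$? For the Calkin algebra, see \cite[p.~134]{Tarbard} and \cite{HK}. For the wider problem of representing Banach algebras as quotients of $\B(X)$, see the introduction of \cite{Pelczar}.

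Many algebras do occur. Modulo strictly singular operators, Gowers and Maurey obtained the scalar field and the Wiener algebra \cite{GM93,GM97}, and Pelczar-Barwacz obtained an infinite-dimensional reflexive algebra \cite{Pelczar}. Weak Calkin algebras include the algebra of regular operators on $\ell_2$, by Gonz\'alez, Saksman and Tylli \cite{GST}, and the unitisation of $\ell_2$ with the zero product, by Laustsen and Skillicorn \cite{LS}. Calkin algebras include $C(K)$ for every compact metric space $K$ \cite{Motakis}, and triangular algebras whose radical is the dual of an arbitrary separable space \cite{LiuShen}.

The negative results known to us concern only $\K$ and $\A$. By counting isomorphism classes, Horv\'ath and Kania found algebras of density character $\cc$ which are not Calkin algebras of separable spaces \cite{HK}. A.~Acuaviva and P.~Acuaviva then found algebras which are not Calkin algebras of any space: a large simple one \cite[Theorem~6.1]{AAwild}, and a non-simple one of density character $\cc$ \cite{AA}. Their arguments rest on the separability of the range of a compact operator. Weakly compact and strictly singular operators can have nonseparable range, and we know of no earlier unital Banach algebra that has been excluded for either ideal.

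Our first theorem solves the problem for weak Calkin algebras. For Calkin algebras, it gives an example which is both simple and of density character $\cc$.

\begin{theorem}\label{thm:weak}
There is a simple unital Banach algebra $A$ of density character $\cc$ such that
\begin{equation*}
    A\not\cong\B(X)/\W(X)
\end{equation*}
for every Banach space $X$. Moreover, $A$ is not isomorphic to $\Q_\K(X)$ or to $\Q_\A(X)$ for any $X$.
\end{theorem}

At larger densities the examples can be made explicit, and further ideals can be treated. For an infinite cardinal $\kappa$, let $L_\kappa$ be the quotient of $\B(\ell_1(\kappa))$ by a maximal two-sided ideal. There is only one such ideal \cite{Daws}, although we do not use this. We write $\FS$, $\SC$ and $\Ros$ for the finitely strictly singular, the strictly cosingular and the Rosenthal operators.

\begin{theorem}\label{thm:explicit}
\leavevmode
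\begin{enumerate}[label=\textup{(\roman*)}]
    \item If $\kappa\geq\cc$, then $L_\kappa\not\cong\B(X)/\W(X)$ for every Banach space $X$.
    \item For all sufficiently large $\kappa$, we have $L_\kappa\not\cong\B(X)/\I$ for every Banach space $X$ and every closed ideal $\I$ of $\B(X)$ contained in $\FS(X)$.
\end{enumerate}
\end{theorem}

For the full strictly singular ideal we use a partition property, introduced in Definition~\ref{def:shattering}. We call the cardinals which have it \emph{shattering}.

\begin{theorem}\label{thm:singular}
Suppose that there is a shattering cardinal. Then, for all sufficiently large $\kappa$,
\begin{equation*}
    L_\kappa\not\cong\B(X)/\I
\end{equation*}
whenever $X$ is a Banach space and $\I$ is a closed ideal of $\B(X)$ such that
\begin{equation}\label{eq:three}
    \I\subseteq\Sing(X),\qquad\text{or}\qquad\I\subseteq\SC(X),\qquad\text{or}\qquad\I=\Ros(X).
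\end{equation}
Every Ramsey cardinal, and in particular every measurable cardinal, is shattering. The existence of a shattering cardinal is also consistent relative to ZFC alone.
\end{theorem}

Theorems~\ref{thm:weak} and~\ref{thm:explicit} are theorems of ZFC. Theorem~\ref{thm:singular} rules out a positive solution in ZFC for $\Sing$, $\SC$ and $\Ros$, provided that ZFC is consistent. We do not know whether its hypothesis can be removed.

\subsection{Proof strategy and organisation}

Call a sequence $(J_n)$ in $\B(X)$ \emph{total} if the ranges $J_n(X)$ together span a dense subspace of $X$. Suppose that $\B(X)/\I$ is one of our algebras. In every case we look for an operator with separable range outside $\I$. Since the quotient is simple, such an operator makes the identity factor through a separable space modulo $\I$. A cardinality argument then gives a contradiction.

If $\I$ contains no total sequence, a form of the $\ell_1$-row argument of \cite{AAwild,AA} provides a projection onto a copy of $\ell_1$. The new difficulty is that $\I$ may contain a total sequence, however large $X$ is. For weakly compact operators, $X$ is then weakly compactly generated, and the Amir--Lindenstrauss theorem supplies the operator we need.

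For the other ideals we show that no total sequence exists. The algebra $L_\kappa$ contains bounded families satisfying
\begin{equation*}
    u_av_\gamma=a(\gamma)1\qquad\bigl(a\in\{-1,1\}^\kappa,\ \gamma<\kappa\bigr).
\end{equation*}
We lift them to $\B(X)$ and test the errors against at most $2^\cc$ pairs of vectors and functionals. Recording where each error is small defines a colouring of the pairs $(a,\gamma)$, with a number of colours independent of $X$ and $\kappa$. Given a total sequence, a homogeneous set for a refinement of this colouring produces an $\ell_1$-sequence in the image of a bounded set under a finite sum of its terms. This is impossible. Arbitrarily large finite homogeneous sets of one colour exist in ZFC, and they suffice for $\FS$.

Section~\ref{sec:preliminaries} collects definitions and quoted results. Section~\ref{sec:corners} contains the reduction to separable spaces and the argument for weakly compact operators. The partition theorems are proved in Section~\ref{sec:shattering} and applied to total sequences in Section~\ref{sec:sign}. In Section~\ref{sec:algebras} we describe the algebras and prove the three theorems.

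\section{Notation and preliminary results}\label{sec:preliminaries}

Banach spaces and algebras are complex, operators are bounded and linear, and ideals are two-sided. The symbol $\cong$ between algebras denotes a bounded algebra isomorphism. We write $I_X$ for the identity operator on $X$ and $B_X$ for its closed unit ball, and we give $X^n$ the maximum norm. Unital algebras are non-zero. A unital Banach algebra is \emph{simple} if it has no ideals other than $0$ and itself. Since maximal ideals are closed, it is equivalent to consider closed ideals only.

\begin{definition}
An operator $T\colon X\to Y$ is
\begin{enumerate}[label=(\alph*)]
    \item \emph{strictly singular} if it is not bounded below on any infinite-dimensional subspace;
    \item \emph{finitely strictly singular} if for every $\eta>0$ there is $k\in\N$ such that every subspace of $X$ of dimension at least $k$ contains a unit vector $x$ with $\norm{Tx}<\eta$;
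    \item \emph{strictly cosingular} if there is no surjective operator $U$ from $Y$ onto an infinite-dimensional Banach space for which $UT$ is surjective;
    \item \emph{Rosenthal} if $(Tx_n)$ has a weakly Cauchy subsequence whenever $(x_n)$ is bounded.
\end{enumerate}
\end{definition}

These classes are closed operator ideals; see \cite{Pietsch}, and \cite{Plichko} for $\FS$. In particular, if $J_1,\dots,J_n\in\B(X)$ belong to one of them, then so do
\begin{equation*}
    x\longmapsto(J_1x,\dots,J_nx)
    \qquad\text{and}\qquad
    (x_1,\dots,x_n)\longmapsto\sum_{i=1}^nJ_ix_i.
\end{equation*}
The following inclusions are well known. We recall the proof.

\begin{lemma}[Ideals of Rosenthal operators]\label{lem:inclusions}
Each of $\A$, $\K$, $\W$, $\FS$, $\Sing$ and $\SC$ is contained in $\Ros$.
\end{lemma}

\begin{proof}
Clearly $\A\subseteq\K\subseteq\W\subseteq\Ros$ and $\FS\subseteq\Sing$. Suppose that $T\colon X\to Y$ is not Rosenthal. By the Rosenthal--Dor theorem \cite{Rosenthal,Dor}, there is a bounded sequence $(x_n)$ such that $(Tx_n)$ is equivalent to the unit vector basis of $\ell_1$. Then $T$ is bounded below on the span of $(x_n)$, so $T\notin\Sing$.

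The closed span of $(Tx_n)$ admits a surjective operator onto $\ell_2$. Every operator from $\ell_1$ to $\ell_2$ is $2$-summing, and $2$-summing operators extend to superspaces \cite[Chapters~1--4]{DJT}. We obtain $U\colon Y\to\ell_2$ with $UT$ surjective, so $T\notin\SC$.
\end{proof}

The next two results are needed only for the ideals $\A$, $\K$ and $\W$.

\begin{theorem}[Amir--Lindenstrauss \cite{AL}]\label{thm:AL}
If a real Banach space is the closed linear span of a weakly compact set, then each of its separable subspaces is contained in the range of a bounded projection with separable range.
\end{theorem}

\begin{theorem}[Farah--Katsura, Gardner, Cleveland]\label{thm:FK}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
    \item There are $2^\cc$ simple unital $C^*$-algebras of density character $\cc$, no two of which are isomorphic as Banach algebras.
    \item An injective homomorphism from a $C^*$-algebra into a Banach algebra is bounded below.
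\end{enumerate}
\end{theorem}

As observed in \cite{HK}, part~(i) follows from the family of simple AF algebras in \cite{FK} and the fact that isomorphic $C^*$-algebras are $*$-isomorphic \cite{Gardner}. Part~(ii) is proved in \cite{Cleveland}.

\section{Total sequences and separable corners}\label{sec:corners}

We first show what a single operator with separable range does to a simple quotient.

\begin{lemma}[Reduction to a separable space]\label{lem:reduction}
Let $\I$ be a closed ideal of $\B(X)$ such that $\B(X)/\I$ is simple, and suppose that some $S\in\B(X)\setminus\I$ has separable range. Then $\B(X)/\I$ has cardinality at most $\cc$. If $\I=\Jop(X)$ for a closed operator ideal $\Jop$, then
\begin{equation*}
    \Q_\Jop(X)\cong e\Q_\Jop(Y)e
\end{equation*}
for a separable Banach space $Y$ and an idempotent $e\in\Q_\Jop(Y)$.
\end{lemma}

\begin{proof}
By simplicity, there are $A_k,B_k\in\B(X)$ with $\sum_{k=1}^nA_kSB_k-I_X\in\I$. Put $Y=\bigl(\overline{S(X)}\bigr)^n$, and define $V\colon X\to Y$ and $U\colon Y\to X$ by
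\begin{equation*}
    Vx=(SB_kx)_{k=1}^n,\qquad U(y_k)_{k=1}^n=\sum_{k=1}^nA_ky_k.
\end{equation*}
Then $UV-I_X\in\I$, so every $T\in\B(X)$ is congruent to $U(VTU)V$ modulo $\I$. Since $Y$ is separable, $|\B(Y)|\leq\cc$, and the first assertion follows.

Suppose that $\I=\Jop(X)$, and denote cosets by brackets. Since $[UV]=1$, the element $e=[VU]$ is an idempotent, and $[T]\mapsto[VTU]$ is a bounded homomorphism from $\Q_\Jop(X)$ to $e\Q_\Jop(Y)e$. Its inverse is the bounded map $[R]\mapsto[URV]$.
\end{proof}

\begin{definition}
An \emph{$\ell_1$-system} in a unital Banach algebra consists of sequences $(r_n)$ and $(v_n)$ such that $r_mv_n=\delta_{mn}1$ for all $m,n\in\N$,
\begin{equation*}
    \sup_n\norm{v_n}<\infty,
    \qquad\text{and}\qquad
    \sup_k\max_{\varepsilon\in\{-1,1\}^k}\Bigl\|\sum_{n=1}^k\varepsilon_nr_n\Bigr\|<\infty.
\end{equation*}
\end{definition}

The next proposition is the argument of \cite[Proposition~4.3]{AA}, which goes back to \cite{AAwild}, arranged so that it applies to an arbitrary ideal.

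\begin{proposition}[A complemented copy of $\ell_1$]\label{prop:row}
Let $\I$ be a closed ideal of $\B(X)$ which contains no total sequence. If $\B(X)/\I$ has an $\ell_1$-system, then there is a projection $P\in\B(X)$ with range isomorphic to $\ell_1$. In particular, $P$ has separable range and $P\notin\Ros(X)$.
\end{proposition}

\begin{proof}
Choose lifts $R_n$ of $r_n$ and $V_n$ of $v_n$. For each finite sequence of signs $\varepsilon=(\varepsilon_n)_{n=1}^k$, choose a lift $R_\varepsilon$ of $\sum_{n\leq k}\varepsilon_nr_n$. We may arrange that $\norm{V_n}\leq M$ and $\norm{R_\varepsilon}\leq M$ for a single constant $M$. The countably many operators
\begin{equation*}
    R_mV_n-\delta_{mn}I_X
    \qquad\text{and}\qquad
    R_\varepsilon-\sum_{n\leq k}\varepsilon_nR_n
\end{equation*}
belong to $\I$. Hence some non-zero $\varphi\in X^*$ vanishes on all their ranges. Choose $y\in X$ with $\varphi(y)=1$, and put $\varphi_n=\varphi\circ R_n$ and $x_n=V_ny$. Then $(x_n)$ is bounded,
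\begin{equation*}
    \varphi_m(x_n)=\delta_{mn},
    \qquad\text{and}\qquad
    \Bigl\|\sum_{n\leq k}\varepsilon_n\varphi_n\Bigr\|=\norm{\varphi\circ R_\varepsilon}\leq M\norm\varphi.
\end{equation*}
By taking the signs of the real parts or of the imaginary parts, we see that
\begin{equation}\label{eq:signs}
    \max_{\varepsilon\in\{-1,1\}^k}\Bigl|\sum_{n\leq k}\varepsilon_ns_n\Bigr|\geq\frac12\sum_{n\leq k}|s_n|\qquad(s_1,\dots,s_k\in\C).
\end{equation}
Therefore $\sum_n|\varphi_n(x)|\leq2M\norm\varphi\norm x$ for every $x\in X$. Define operators $\Theta\colon X\to\ell_1$ and $\Lambda\colon\ell_1\to X$ by $\Theta x=(\varphi_n(x))_n$ and $\Lambda(s_n)_n=\sum_ns_nx_n$. Since $\Theta\Lambda=I_{\ell_1}$, we may take $P=\Lambda\Theta$.
\end{proof}

For weakly compact operators, a total sequence leads to the same reduction by another route.

\begin{proposition}[Simple weak Calkin algebras]\label{prop:weak}
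Let $\Jop\in\{\A,\K,\W\}$, and suppose that $\Q_\Jop(X)$ is simple and has an $\ell_1$-system. Then $|\Q_\Jop(X)|\leq\cc$, and $\Q_\Jop(X)\cong e\Q_\Jop(Y)e$ for a separable Banach space $Y$ and an idempotent $e\in\Q_\Jop(Y)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduction}, it suffices to find an operator with separable range outside $\Jop(X)$. If $\Jop(X)$ contains no total sequence, Proposition~\ref{prop:row} gives one.

Suppose instead that $(J_n)\subseteq\Jop(X)$ is total. After rescaling, $\norm{J_n}\to0$. The set
\begin{equation*}
    K=\bigcup_{n\in\N}\overline{J_n(B_X)}
\end{equation*}
is weakly compact, since each term is weakly compact and every weak neighbourhood of $0$ contains all but finitely many terms. The real linear span of $K$ is dense in $X$.

Since $\Q_\Jop(X)\neq0$, the space $X$ is infinite-dimensional, and it is nonreflexive if $\Jop=\W$. Choose a separable infinite-dimensional closed subspace $Z\subseteq X$, taking it nonreflexive if $\Jop=\W$. Theorem~\ref{thm:AL} gives a bounded real-linear projection $P$ whose range is separable and contains $Z$. The operator
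\begin{equation*}
    Sx=\tfrac12\bigl(Px-iP(ix)\bigr)\qquad(x\in X)
\end{equation*}
is complex-linear, has separable range, and fixes every point of $Z$. By the choice of $Z$, it does not belong to $\Jop(X)$.
\end{proof}

\section{Shattering cardinals}\label{sec:shattering}

Throughout this section and the next, put $\mu=2^{2^\cc}$. A \emph{colouring} on a set $\Omega$ is a map
\begin{equation*}
    \chi\colon\{-1,1\}^\Omega\times\Omega\longrightarrow C,\qquad|C|\leq\mu.
\end{equation*}
A \emph{pattern} is a function from a finite subset of $\Omega$ to $\{-1,1\}$, and a \emph{colour pair} is a function $t\colon\{-1,1\}\to C$.

\begin{definition}\label{def:shattering}
Let $\chi$ be a colouring on $\Omega$ and let $t$ be a colour pair.
\begin{enumerate}[label=(\alph*)]
    \item A pattern $\sigma$ is \emph{$t$-realised} if there is $a\in\{-1,1\}^\Omega$ such that
    \begin{equation*}
        a(\gamma)=\sigma(\gamma)\quad\text{and}\quad\chi(a,\gamma)=t(\sigma(\gamma))\qquad(\gamma\in\dom\sigma).
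    \end{equation*}
    \item A set $S\subseteq\Omega$ is \emph{$t$-shattered} if every pattern with domain contained in $S$ is $t$-realised.
\end{enumerate}
A cardinal $\kappa$ is \emph{shattering} if every colouring on $\kappa$ has an infinite $t$-shattered set for some $t$. It is \emph{weakly shattering} if for every colouring on $\kappa$ there is a single $t$ with arbitrarily large finite $t$-shattered sets.
\end{definition}

These are induced Ramsey properties of bipartite graphs. Hajnal proved an induced Ramsey theorem for each finite graph and infinitely many colours \cite{Hajnal}. We need one colour pair to serve for all finite sizes at once, and we obtain it by indexing the construction with nested intervals. We use the Erd\H os--Rado theorem in the following form: every colouring of the two-element subsets of $(2^\mu)^+$ with $\mu$ colours has an infinite homogeneous set \cite[\S7]{Kanamori}. In superscripts, $\pm1$ is abbreviated to $\pm$.

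\begin{proposition}[Finite shattering]\label{prop:finite}
There is a weakly shattering cardinal.
\end{proposition}

\begin{proof}
Put $\lambda=(2^\mu)^+$ and $\Pi=\{(\xi,\eta):\xi<\eta<\lambda\}$. Write
\begin{equation*}
    (\xi',\eta')\prec(\xi,\eta)\quad\Longleftrightarrow\quad\xi<\xi'<\eta'<\eta.
\end{equation*}
For $\eta<\lambda$, define cardinals recursively by
\begin{equation*}
    \nu_\eta=\lambda+\sum_{\eta'<\eta}\kappa_{\eta'},\qquad\kappa_\eta=(2^{\nu_\eta})^+.
\end{equation*}
Take pairwise disjoint sets $\Omega_p$, $p\in\Pi$, with $|\Omega_{(\xi,\eta)}|=\kappa_\eta$, and let $\Omega$ be their union. We show that $|\Omega|$ is weakly shattering. Fix a colouring $\chi$ on $\Omega$.

We choose distinct points $\gamma_p^+,\gamma_p^-\in\Omega_p$ by recursion on the first coordinate of $p$. Let $p=(\xi,\eta)$. The points $\gamma_q^\pm$ have already been chosen whenever $p\prec q$, so we may put
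\begin{equation*}
    W_p=\{\gamma_q^+,\gamma_q^-:p\prec q\}\cup\bigcup_{q\prec p}\Omega_q.
\end{equation*}
This set is disjoint from $\Omega_p$ and has cardinality at most $\nu_\eta$. Define the \emph{type} of $\gamma\in\Omega_p$ to be the set of triples $(t,\sigma,\varepsilon)$ such that $t$ is a colour pair, $\sigma$ is a pattern with domain in $W_p$, $\varepsilon$ is a sign, and $\sigma\cup\{(\gamma,\varepsilon)\}$ is $t$-realised. There are at most $2^{\nu_\eta}<|\Omega_p|$ types. Choose $\gamma_p^+\neq\gamma_p^-$ of the same type.

Now take $a\in\{-1,1\}^\Omega$ with $a(\gamma_p^\varepsilon)=\varepsilon$ for all $p$ and $\varepsilon$. Assign to $p$ the colour pair
\begin{equation*}
    t_p(\varepsilon)=\chi(a,\gamma_p^\varepsilon).
\end{equation*}
By the Erd\H os--Rado theorem, there are a colour pair $t$ and ordinals $\xi_1<\xi_2<\cdots$ below $\lambda$ such that $t_{(\xi_i,\xi_j)}=t$ whenever $i<j$.

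Fix $k\in\N$, and put $p_i=(\xi_i,\xi_{2k+1-i})$ for $1\leq i\leq k$, so that $p_k\prec\dots\prec p_1$. We claim that $\{\gamma_{p_1}^+,\dots,\gamma_{p_k}^+\}$ is $t$-shattered. Given signs $\varepsilon_1,\dots,\varepsilon_k$, consider the patterns
\begin{equation*}
    \sigma_m=\{(\gamma_{p_i}^{\varepsilon_i},\varepsilon_i):1\leq i\leq m\}\cup\{(\gamma_{p_i}^+,\varepsilon_i):m<i\leq k\}\qquad(0\leq m\leq k).
\end{equation*}
The pattern $\sigma_k$ is $t$-realised by $a$. The pattern $\sigma_{m-1}$ arises from $\sigma_m$ by replacing the point $\gamma_{p_m}^{\varepsilon_m}$ with $\gamma_{p_m}^+$. These two points have the same type, and all the other points of $\dom\sigma_m$ lie in $W_{p_m}$. Hence $\sigma_{m-1}$ is $t$-realised whenever $\sigma_m$ is. It follows that $\sigma_0$ is $t$-realised, and so are its restrictions. This proves the claim, and $t$ does not depend on $k$.
\end{proof}

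We next give two sources of infinite shattered sets. A Ramsey cardinal $\kappa$ is strongly inaccessible and has the following property \cite[\S7]{Kanamori}: for every colouring of the finite subsets of $\kappa$ with fewer than $\kappa$ colours, there is $H\subseteq\kappa$ of cardinality $\kappa$ such that the colour of a finite subset of $H$ depends only on its size.

\begin{proposition}[Ramsey cardinals]\label{prop:ramsey}
Every Ramsey cardinal is shattering.
\end{proposition}

\begin{proof}
Let $\chi$ be a colouring on a Ramsey cardinal $\kappa$. Assign to $\{\gamma_1<\dots<\gamma_k\}$ the set of tuples $(t,\varepsilon_1,\dots,\varepsilon_k)$ for which the pattern $\gamma_i\mapsto\varepsilon_i$ is $t$-realised. This takes at most $2^\mu<\kappa$ values. Let $H$ be as above.

Choose $\gamma_\xi^\pm\in H$ for $\xi<\mu^+$ so that $\gamma_\xi^+<\gamma_\xi^-<\gamma_\eta^+$ whenever $\xi<\eta$. Take $a\in\{-1,1\}^\kappa$ with $a(\gamma_\xi^\varepsilon)=\varepsilon$. Since there are at most $\mu$ colour pairs, there are $t$ and $\xi_1<\xi_2<\cdots$ such that $\chi(a,\gamma_{\xi_i}^\varepsilon)=t(\varepsilon)$ for all $i$ and $\varepsilon$. For any signs $\varepsilon_1,\dots,\varepsilon_k$, the pattern with these values on
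\begin{equation*}
    \gamma_{\xi_1}^{\varepsilon_1}<\dots<\gamma_{\xi_k}^{\varepsilon_k}
\end{equation*}
is $t$-realised by $a$. By homogeneity, the same signs are $t$-realised on every increasing $k$-tuple from $H$. Thus $H$ is $t$-shattered.
\end{proof}

Shelah proved the consistency of a general induced Ramsey theorem \cite{Shelah}. For the special property needed here there is a short direct argument. The standard forcing facts that it uses are in \cite[Chapters~II, VII and VIII]{Kunen}.

\begin{proposition}[Consistency]\label{prop:forcing}
Every model $V$ of ZFC and the generalised continuum hypothesis has a forcing extension in which $\aleph_5$ is shattering.
\end{proposition}

\begin{proof}
Force with the partial functions from $\omega_6\times\omega_5$ to $\{-1,1\}$ of cardinality at most $\aleph_3$, and let $G$ be generic. This forcing is closed under descending sequences of length less than $\omega_4$ and has the $\aleph_5$-chain condition. It therefore preserves cardinals and adds no $\omega_3$-sequences of elements of $V$. In $V[G]$ and in every intermediate model we thus have
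\begin{equation}\label{eq:arithmetic}
    \mu=\aleph_3\qquad\text{and}\qquad\aleph_4^{\aleph_3}=\aleph_4.
\end{equation}

Let $\chi\in V[G]$ be a colouring on $\omega_5$. We may assume that its values lie in $\omega_3$. Put
\begin{equation*}
    \mathcal T=\bigl\{\bigl(a|_F,\chi(a,\cdot)|_F\bigr):a\in\{-1,1\}^{\omega_5},\ F\subseteq\omega_5\text{ finite}\bigr\}.
\end{equation*}
A pattern $\sigma$ is $t$-realised exactly when $(\sigma,t\circ\sigma)\in\mathcal T$. The set $\mathcal T$ is contained in a ground-model set of cardinality $\aleph_5$, so by the chain condition it has a name involving at most $\aleph_5$ coordinates. Choose $\zeta<\omega_6$ such that this name involves no coordinate in $\{\zeta\}\times\omega_5$. Then $V[G]=M[g]$, where $M$ is generated by the other coordinates, $\mathcal T\in M$, and $g\in\{-1,1\}^{\omega_5}$ is generic over $M$ for the forcing $\mathbb P$ of partial sign functions on $\omega_5$ of cardinality at most $\aleph_3$.

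Let $\dot h\in M$ be a $\mathbb P$-name for $\chi(g,\cdot)$. Some $p\in\mathbb P$ forces that $\dot h\colon\omega_5\to\omega_3$ and that
\begin{equation}\label{eq:forced}
    (\dot g|_F,\dot h|_F)\in\mathcal T\qquad\text{for every finite }F\subseteq\omega_5.
\end{equation}

Work in $M$. For each $\gamma\in\omega_5\setminus\dom p$, there are a colour pair $t_\gamma$ and a condition $q_\gamma\supseteq p$ such that $\gamma\notin\dom q_\gamma$ and
\begin{equation*}
    q_\gamma\cup\{(\gamma,\varepsilon)\}\Vdash\dot h(\gamma)=t_\gamma(\varepsilon)\qquad(\varepsilon=\pm1).
\end{equation*}
To find them, extend $p\cup\{(\gamma,1)\}$ to decide $\dot h(\gamma)$, change the value at $\gamma$ to $-1$, extend again to decide $\dot h(\gamma)$, and delete the coordinate $\gamma$.

By \eqref{eq:arithmetic} and the $\Delta$-system lemma, there is a set $S$ of cardinality $\aleph_5$ such that the sets $\{\gamma\}\cup\dom q_\gamma$, $\gamma\in S$, intersect pairwise in a fixed set $R$ of cardinality at most $\aleph_3$. After shrinking $S$ without changing its cardinality, we may assume that $S\cap R=\varnothing$, that $q_\gamma|_R$ is independent of $\gamma\in S$, and that $t_\gamma=t$ for all $\gamma\in S$. For every non-empty pattern $\sigma$ with domain in $S$, the union
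\begin{equation*}
    \sigma\cup\bigcup_{\gamma\in\dom\sigma}q_\gamma
\end{equation*}
is then a condition. By \eqref{eq:forced}, it forces $(\sigma,t\circ\sigma)\in\mathcal T$. Since $\sigma$, $t$ and $\mathcal T$ belong to $M$, this statement is true. Hence $S$ is $t$-shattered in $V[G]$.
\end{proof}

\section{The sign obstruction}\label{sec:sign}

We now use shattering to exclude total sequences. The first step is to find a small family of vectors and functionals which distinguishes the identity from the ideal. Its size is what bounds the number of colours.

\begin{lemma}[A small test family]\label{lem:test}
Let $X$ be infinite-dimensional, and let $\I$ be a proper closed ideal of $\B(X)$ satisfying \eqref{eq:three}. There are a set $\Delta$ with $|\Delta|\leq2^\cc$ and pairs $(y_d,\varphi_d)\in X\times B_{X^*}$, $d\in\Delta$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
    \item $\varphi_d(y_d)=1$ for every $d\in\Delta$;
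    \item for all $J_1,\dots,J_n\in\I$ and $\eta>0$, there is $d\in\Delta$ with $|\varphi_d(J_iy_d)|<\eta$ for every $i\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\I\subseteq\Sing(X)$, let $Y$ be any separable infinite-dimensional closed subspace of $X$. If $\I=\Ros(X)$, then $I_X$ is not Rosenthal, and the Rosenthal--Dor theorem lets us take $Y$ isomorphic to $\ell_1$. In both cases, the operator $x\mapsto(J_1x,\dots,J_nx)$ is not bounded below on $Y$ for any $J_1,\dots,J_n\in\I$. We may therefore let $y_d$ run through the unit sphere of $Y$, which has cardinality $\cc$, and let $\varphi_d$ be a norming functional for $y_d$.

Suppose that $\I\subseteq\SC(X)$. Let $N$ be the common kernel of a linearly independent sequence in $X^*$. The space $X/N$ is infinite-dimensional and injects into $\C^\N$. Hence its dual $N^\perp$ has cardinality at most $\cc^\cc=2^\cc$. Let $\varphi_d$ run through the unit sphere of $N^\perp$, and choose $y_d$ with $\varphi_d(y_d)=1$ and $\norm{y_d}\leq2$. By strict cosingularity, the operator
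\begin{equation*}
    X^n\longrightarrow X/N,\qquad(x_i)_{i=1}^n\longmapsto\sum_{i=1}^nJ_ix_i+N,
\end{equation*}
is not surjective, so its adjoint is not bounded below. Thus some $d$ satisfies $\norm{\varphi_d\circ J_i}<\eta/2$ for every $i\leq n$, which gives~(ii).
\end{proof}

\begin{definition}
A \emph{sign system of size $\kappa$} in a unital Banach algebra consists of bounded families $(u_a)_{a\in\{-1,1\}^\kappa}$ and $(v_\gamma)_{\gamma<\kappa}$ such that $u_av_\gamma=a(\gamma)1$ for all $a$ and $\gamma$.
\end{definition}

\begin{proposition}[Sign obstruction]\label{prop:sign}
Let $X$ be infinite-dimensional, and let $\I$ be a proper closed ideal of $\B(X)$ such that $\B(X)/\I$ has a sign system of size $\kappa$. Suppose that either
\begin{enumerate}[label=\textup{(\alph*)}]
    \item $\kappa$ is weakly shattering and $\I\subseteq\FS(X)$; or
    \item $\kappa$ is shattering and $\I$ satisfies \eqref{eq:three}.
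\end{enumerate}
Then $\I$ contains no total sequence.
\end{proposition}

\begin{proof}
In both cases Lemma~\ref{lem:test} gives a test family $(y_d,\varphi_d)_{d\in\Delta}$. Choose lifts $U_a$ of $u_a$ and $V_\gamma$ of $v_\gamma$, with $\norm{U_a}\leq M$ for a constant $M>0$. Put
\begin{equation*}
    x_{\gamma,d}=V_\gamma y_d,\qquad
    G(a,\gamma)=\bigl\{d\in\Delta:|\varphi_d(U_ax_{\gamma,d})-a(\gamma)|<\tfrac14\bigr\}.
\end{equation*}
Since $U_aV_\gamma-a(\gamma)I_X\in\I$, any two of the sets $G(a,\gamma)$ have a common element.

Assume that $(J_n)\subseteq\I$ is total. For $m\in\N$, define
\begin{equation*}
    T_m\colon X^m\longrightarrow X,\qquad T_m(z_n)_{n=1}^m=\sum_{n=1}^mJ_nz_n.
\end{equation*}
Put $\delta=1/(8M)$. By totality, for every $\gamma<\kappa$ and $d\in\Delta$ there are $m=m_\gamma(d)\in\N$ and $z_{\gamma,d}\in X^m$ such that
\begin{equation}\label{eq:approximation}
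    \norm{z_{\gamma,d}}\leq m\qquad\text{and}\qquad\norm{x_{\gamma,d}-T_mz_{\gamma,d}}<\delta.
\end{equation}
Define
\begin{equation*}
    \chi(a,\gamma)=\bigl(G(a,\gamma),m_\gamma\bigr)\in\mathcal P(\Delta)\times\N^\Delta.
\end{equation*}
Since $|\Delta|\leq2^\cc$, this is a colouring on $\kappa$ with at most $\mu$ colours. Let $t$ be a colour pair with arbitrarily large finite $t$-shattered sets in case~(a), and with an infinite one in case~(b). Write $t(\pm1)=(G_\pm,m_\pm)$.

Both colours $t(\pm1)$ are values of $\chi$, because there is a non-empty $t$-shattered set. We can therefore fix $d\in G_+\cap G_-$. Put $m=m_+(d)$.

Let $S$ be any $t$-shattered set. Each $\gamma\in S$ satisfies $\chi(a,\gamma)=t(1)$ for some $a$, so $m_\gamma(d)=m$. Let $F\subseteq S$ be finite, and let $(s_\gamma)_{\gamma\in F}$ be scalars. By \eqref{eq:signs}, there is a pattern $\sigma$ on $F$ with
\begin{equation*}
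    \Bigl|\sum_{\gamma\in F}\sigma(\gamma)s_\gamma\Bigr|\geq\frac12\sum_{\gamma\in F}|s_\gamma|.
\end{equation*}
Choose $a$ which $t$-realises $\sigma$. For every $\gamma\in F$, the set $G(a,\gamma)$ is $G_+$ or $G_-$, and hence contains $d$. Consequently,
\begin{align*}
    M\Bigl\|\sum_{\gamma\in F}s_\gamma x_{\gamma,d}\Bigr\|
    &\geq\Bigl|\sum_{\gamma\in F}s_\gamma\varphi_d(U_ax_{\gamma,d})\Bigr|\\
    &\geq\Bigl|\sum_{\gamma\in F}\sigma(\gamma)s_\gamma\Bigr|-\frac14\sum_{\gamma\in F}|s_\gamma|
    \geq\frac14\sum_{\gamma\in F}|s_\gamma|.
\end{align*}
Since $1/(4M)=2\delta$, it follows from \eqref{eq:approximation} that
\begin{equation}\label{eq:lower}
    \Bigl\|\sum_{\gamma\in F}s_\gamma T_mz_{\gamma,d}\Bigr\|
    \geq\delta\sum_{\gamma\in F}|s_\gamma|
    \geq\frac\delta m\Bigl\|\sum_{\gamma\in F}s_\gamma z_{\gamma,d}\Bigr\|.
\end{equation}

In case~(a), the operator $T_m$ is finitely strictly singular. By \eqref{eq:lower}, however, the vectors $z_{\gamma,d}$, $\gamma\in S$, are linearly independent, and $T_m$ is bounded below by $\delta/m$ on their span. Since $m$ does not depend on $S$ and $S$ can be arbitrarily large, this is a contradiction.

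In case~(b), the operator $T_m$ is Rosenthal by Lemma~\ref{lem:inclusions}. Take $S$ countably infinite. By \eqref{eq:lower}, $T_m$ maps the bounded family $(z_{\gamma,d})_{\gamma\in S}$ to a family equivalent to the unit vector basis of $\ell_1$, which has no weakly Cauchy subsequence. This is again a contradiction.
\end{proof}

\section{The simple algebras}\label{sec:algebras}

Both of our examples come from the following operators. Let $\Gamma$ be an infinite set and let $E$ be a non-zero Banach space. Fix a bijection $\pi\colon\Gamma\times\Gamma\to\Gamma$. For $\gamma\in\Gamma$ and $a\in\ell_\infty(\Gamma)$, define operators on $\ell_1(\Gamma,E)$ by
\begin{equation*}
    (v_\gamma x)_{\pi(\alpha,\beta)}=\delta_{\alpha\gamma}x_\beta,
    \qquad
    (u_ax)_\beta=\sum_{\alpha\in\Gamma}a(\alpha)x_{\pi(\alpha,\beta)}.
\end{equation*}
The map $a\mapsto u_a$ is linear, and
\begin{equation}\label{eq:relations}
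    \norm{v_\gamma}=1,\qquad\norm{u_a}\leq\norm a_\infty,\qquad u_av_\gamma=a(\gamma)I.
\end{equation}
Write $r_\gamma$ for $u_a$ when $a$ is the indicator function of $\{\gamma\}$. For any sequence of distinct indices, the corresponding operators $r_\gamma$ and $v_\gamma$ form an $\ell_1$-system. Both $\ell_1$-systems and sign systems are preserved by bounded unital homomorphisms, and hence by isomorphisms and by passage to non-zero quotients.

\begin{lemma}[The algebras $L_\kappa$]\label{lem:L}
For every infinite cardinal $\kappa$, the algebra $L_\kappa$ is simple and infinite-dimensional, and has cardinality at least $2^\kappa$. It has an $\ell_1$-system, and a sign system of every size $\kappa_0\leq\kappa$.
\end{lemma}

\begin{proof}
Simplicity holds by definition. Take $\Gamma=\kappa$ and $E=\C$ above, and pass to the quotient. Extending sign functions on $\kappa_0$ by zero gives the sign systems. The last relation in \eqref{eq:relations} shows that the coset of $u_a$ determines $a$, so $\ell_\infty(\kappa)$ injects linearly into $L_\kappa$.
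\end{proof}

To reach density character $\cc$, we attach a coefficient algebra which can be recovered as a relative commutant. Compressing by an unused generator, as we do below, is a standard device in the theory of Cuntz algebras \cite{Cuntz}.

\begin{proposition}[A prescribed relative commutant]\label{prop:commutant}
Let $D$ be a simple unital $C^*$-algebra of density character $\cc$. There is a simple unital Banach algebra $A_D$ of density character $\cc$ with an $\ell_1$-system $(r_n),(v_n)$ such that
\begin{equation*}
    \{b\in A_D:bv_n=v_nb\text{ for every }n\in\N\}\cong D.
\end{equation*}
\end{proposition}

\begin{proof}
Take $\Gamma=\N$ and $E=D$. The algebra $D$ acts on $\ell_1(\N,D)$ by left multiplication in each coordinate, and this action commutes with every $r_n$ and $v_n$. Let $B$ be the closed algebra generated by this action and these operators, and let $A_D$ be the quotient of $B$ by a maximal ideal. Then $A_D$ is a simple unital Banach algebra. We keep the names $r_n$ and $v_n$ for their cosets, which have norm at most one and form an $\ell_1$-system.

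Let $\theta\colon D\to A_D$ be the induced contractive unital homomorphism. It is injective because $D$ is simple, so it is an isomorphism onto a closed subalgebra by Theorem~\ref{thm:FK}(ii). Since $r_mv_n=\delta_{mn}1$, the finite sums of elements
\begin{equation}\label{eq:monomials}
    \theta(d)\,v_{i_1}\cdots v_{i_p}r_{j_1}\cdots r_{j_q}\qquad(d\in D,\ p,q\geq0)
\end{equation}
are dense in $A_D$. Thus $A_D$ has density character $\cc$.

Every element of $\theta(D)$ commutes with every $v_n$. Conversely, suppose that $b$ commutes with every $v_n$, and let $\eta>0$. Choose a finite sum $b_0$ of elements \eqref{eq:monomials} with $\norm{b-b_0}<\eta$, and an index $m$ which does not occur in that sum. The map $w\mapsto r_mwv_m$ annihilates each summand with $p+q>0$ and fixes each summand with $p=q=0$. Hence $r_mb_0v_m\in\theta(D)$. On the other hand, $r_mbv_m=r_mv_mb=b$, and so
\begin{equation*}
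    \norm{b-r_mb_0v_m}=\norm{r_m(b-b_0)v_m}<\eta.
\end{equation*}
As $\theta(D)$ is closed, $b\in\theta(D)$.
\end{proof}

It remains to assemble the proofs. The first uses the counting method of Horv\'ath and Kania \cite{HK}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Consider all Banach algebras of the form
\begin{equation}\label{eq:list}
    \{b\in e\Q_\Jop(Y)e:bw_n=w_nb\text{ for every }n\in\N\},
\end{equation}
where $\Jop\in\{\A,\K,\W\}$, the space $Y$ is separable, $e\in\Q_\Jop(Y)$ is an idempotent, and $(w_n)$ is a sequence in $e\Q_\Jop(Y)e$. Up to isometry there are at most $\cc$ separable Banach spaces, since each is the closed span of a sequence in $C[0,1]$. For each of them, $|\Q_\Jop(Y)|\leq\cc$, so there are at most $\cc^{\aleph_0}=\cc$ choices of $e$ and $(w_n)$. The algebras \eqref{eq:list} therefore fall into at most $\cc$ isomorphism classes.

By Theorem~\ref{thm:FK}(i), some simple unital $C^*$-algebra $D$ of density character $\cc$ lies in none of these classes. Let $A=A_D$ be given by Proposition~\ref{prop:commutant}.

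Suppose that $A\cong\Q_\Jop(X)$ for a Banach space $X$ and some $\Jop\in\{\A,\K,\W\}$. Proposition~\ref{prop:weak} gives an isomorphism $\Phi\colon A\to e\Q_\Jop(Y)e$ with $Y$ separable. With $w_n=\Phi(v_n)$, the algebra \eqref{eq:list} is isomorphic to $D$. This contradicts the choice of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If $\kappa\geq\cc$, then $L_\kappa$ is simple, has an $\ell_1$-system, and has cardinality greater than $\cc$, by Lemma~\ref{lem:L}. Part~(i) now follows from Proposition~\ref{prop:weak}.

For~(ii), let $\kappa_0$ be the weakly shattering cardinal given by Proposition~\ref{prop:finite}, and let $\kappa\geq\max\{\kappa_0,\cc\}$. Suppose that $L_\kappa\cong\B(X)/\I$ with $\I\subseteq\FS(X)$. Then $X$ is infinite-dimensional, $\I$ is proper, and the quotient has a sign system of size $\kappa_0$. By Proposition~\ref{prop:sign}(a), $\I$ contains no total sequence. Proposition~\ref{prop:row} gives an operator with separable range outside $\Ros(X)$, and it lies outside $\I$ by Lemma~\ref{lem:inclusions}. Lemma~\ref{lem:reduction} now yields $|L_\kappa|\leq\cc$, contrary to Lemma~\ref{lem:L}.
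\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Let $\kappa_0$ be shattering, and let $\kappa\geq\max\{\kappa_0,\cc\}$. Suppose that $L_\kappa\cong\B(X)/\I$, where $\I$ satisfies \eqref{eq:three}. By Lemma~\ref{lem:L} and Proposition~\ref{prop:sign}(b), $\I$ contains no total sequence. Since $\I\subseteq\Ros(X)$, Proposition~\ref{prop:row} gives an operator with separable range outside $\I$. Lemmas~\ref{lem:L} and~\ref{lem:reduction} then give the contradiction
\begin{equation*}
    2^\cc\leq|L_\kappa|\leq\cc.
\end{equation*}
The assertion about Ramsey cardinals is Proposition~\ref{prop:ramsey}. The consistency assertion follows from Proposition~\ref{prop:forcing}, since the generalised continuum hypothesis is consistent relative to ZFC.
\end{proof}

\end{document}
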